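\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{deff}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\def\PP{\mathcal P}
\def\V{\mathcal V}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\O{\Omega}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\title[Optimal potentials without $\gamma$-compactness]{Optimal Potentials for Schr\"odinger Operators without $\gamma$-Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Buttazzo, Gerolin, Ruffini and Velichkov on the existence of an optimal potential for $-\Delta+V(x)$, when the cost is increasing and $\gamma$-lower semicontinuous and the constraint is $\int_\O\Psi(V)\,dx\le1$. The optimal potential is the increasing limit of the weak* limits of the truncations of a minimizing sequence. The proof uses no capacitary measures and no compactness theorem for the $\gamma$-convergence.
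\end{abstract}

\medskip
\textbf{Keywords:} Schr\"odinger operators, optimal potentials, $\gamma$-convergence, truncation.

\textbf{2020 Mathematics Subject Classification:} 49J45, 35J10, 49R05.

\section{Introduction}\label{sintro}

Let $\O\subset\R^d$ be a nonempty bounded open set. This note is concerned with the best choice of a potential $V\ge0$ in the operator $-\Delta+V(x)$ on $H^1_0(\O)$, that is, with problems of the form
\be\label{pb}
\min\big\{F(V)\ :\ V\in\V\big\}.
\ee
Typical costs $F$ are the eigenvalues $\lambda_k(V)$ and the Dirichlet energy associated with a source $f\in L^2(\O)$. Buttazzo, Gerolin, Ruffini and Velichkov \cite{bgrv} proved the existence of a solution for general $\gamma$-lower semicontinuous costs in the following two situations.

\medskip{\it Weakly compact classes.} The class $\V$ is weakly compact in $L^1(\O)$; see \cite[Theorem 3.1]{bgrv}.

\medskip{\it Unbounded constraints.} The cost is increasing, and $\V$ consists of the potentials with $\int_\O\Psi(V)\,dx\le1$, where $\Psi$ is strictly decreasing and has a convex inverse; see \cite[Theorem 4.1]{bgrv}. The model cases are $\Psi(t)=t^{-p}$ and $\Psi(t)=e^{-\alpha t}$, with $p,\alpha>0$.

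\medskip

The second result is the main existence theorem of \cite{bgrv}, and our aim is to simplify its proof. The difficulty is that the constraint gives no upper bound on a minimizing sequence $(V_n)$. In \cite{bgrv} this is overcome by the compactness theorem of Dal Maso and Mosco \cite{dmmo}, which provides a capacitary measure $\mu$ as $\gamma$-limit of a subsequence. A candidate $V$ is built from the limit of $\Psi(V_n)$ in the sense of measures, and the inequality $V\le\mu$ is deduced from a strong-weak* semicontinuity theorem for integral functionals. The same scheme is followed in \cite{bmv}, with weak limits in $L^p$.

The work closest to ours is that of Buttazzo, Casado-D\'iaz and Maestre \cite{bcm}. In the proof of \cite[Proposition 2.18]{bcm} they use the weak* limits of truncated potentials to show that the constraint passes to the absolutely continuous part of the $\gamma$-limit $\mu$. The truncation, and the estimate in Step 3 of our proof of Theorem \ref{tmain}, are found there. Their existence proof, which concerns integral costs on $\R^d$, still obtains $\mu$ from $\gamma$-compactness. Weak limits of truncations are also a classical tool in connection with the biting lemma (see \cite{bamu}).

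Our observation is that, for an increasing cost, the measure $\mu$ is not needed at all. Truncating lowers the cost, so the weak* limit $W_k$ of $V_n\wedge k$ has cost at most $\inf_\V F$. The functions $W_k$ increase with $k$, and their supremum is a solution. Thus the semicontinuity of $F$ is used only along bounded sequences and along increasing sequences, whose $\gamma$-limits can be identified in a few lines. The compactness theorem of \cite{dmmo}, the semicontinuity theorem for integral functionals, and the decomposition and comparison of capacitary measures all disappear from the argument.

In Section \ref{s2} we prove the only fact about $\gamma$-convergence that we need. In Section \ref{s3} we note that it also yields the result for weakly compact classes. Section \ref{s4}, which does not depend on Section \ref{s3}, contains the proof of the main theorem. Section \ref{s5} treats functions $\Psi$ with a jump at infinity.

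\section{Potentials and $\gamma$-convergence}\label{s2}

A {\it potential} is a Lebesgue measurable function $V:\O\to[0,+\infty]$, defined up to a negligible set, and $\PP(\O)$ is the set of all potentials. We write $a\wedge b=\min\{a,b\}$ and agree that $0\cdot\infty=0$. For $u\in L^2(\O)$ and $V\in\PP(\O)$ we set
$$D(u)=\begin{cases}\int_\O|\nabla u|^2\,dx&\hbox{if }u\in H^1_0(\O),\\
+\infty&\hbox{otherwise,}\end{cases}
\qquad Q_V(u)=D(u)+\int_\O Vu^2\,dx.$$
The functional $D$ is lower semicontinuous on $L^2(\O)$, because bounded sequences in $H^1_0(\O)$ have weakly convergent subsequences.

\begin{deff}\label{dgamma}
A sequence of potentials $V_n$ $\gamma$-converges to a potential $V$ if, for every $u\in L^2(\O)$,
\begin{enumerate}[(a)]
\item $Q_V(u)\le\liminf_n Q_{V_n}(u_n)$ whenever $u_n\to u$ in $L^2(\O)$;
\item $Q_V(u)=\lim_n Q_{V_n}(u_n)$ for some sequence $u_n\to u$ in $L^2(\O)$.
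\end{enumerate}
A functional $F$ is $\gamma$-lower semicontinuous if $F(V)\le\liminf_nF(V_n)$ for all such sequences. It is increasing if $F(V)\le F(V')$ whenever $V\le V'$ a.e.
\end{deff}

This is \cite[Definition 2.2]{bgrv} for the capacitary measures that equal $V\,dx$ in $\O$ and are infinite outside. In particular, an increasing and $\gamma$-lower semicontinuous functional on capacitary measures restricts to a functional on $\PP(\O)$ with the same two properties.

The next result is proved by the usual argument for Fatou's lemma with varying measures (see \cite[Chapter 11]{roy}).

\begin{prop}\label{pconv}
Let $V_n,V\in\PP(\O)$, and consider the condition
\be\label{test}
\lim_{n\to\infty}\int_\O V_n\,g\,dx=\int_\O Vg\,dx\qquad\hbox{in }[0,+\infty].
\ee
\begin{enumerate}[(i)]
\item If \eqref{test} holds for every nonnegative $g\in L^\infty(\O)$, then property {\rm(a)} holds.
\item If \eqref{test} holds for every nonnegative $g\in L^1(\O)$, then $V_n$ $\gamma$-converges to $V$.
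\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $u_n\to u$ in $L^2(\O)$. We pass to a subsequence along which $Q_{V_n}(u_n)$ tends to its lower limit and $u_n\to u$ a.e. The bounded functions $g_j=j\wedge\inf_{n\ge j}u_n^2$ increase to $u^2$ a.e., and
$$\int_\O Vg_j\,dx=\lim_{n\to\infty}\int_\O V_n\,g_j\,dx\le\liminf_{n\to\infty}\int_\O V_nu_n^2\,dx.$$
We let $j\to\infty$ by monotone convergence, and add the inequality $D(u)\le\liminf_nD(u_n)$.

(ii) Since $L^\infty(\O)\subset L^1(\O)$, property (a) follows from (i). For (b), take $u_n=u$ and use \eqref{test} with $g=u^2$.
\end{proof}

\begin{oss}\label{rtwo}
The assumption of (ii) is satisfied if $V_n\to V$ weakly* in $L^\infty(\O)$, by definition. It is also satisfied if $V_n$ increases to $V$ a.e., by monotone convergence. In both cases we recover the well-known fact that $V_n$ $\gamma$-converges to $V$.
\end{oss}

\section{Existence in weakly compact classes}\label{s3}

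For completeness we first deduce \cite[Theorem 3.1]{bgrv}. Here the only change is that Proposition \ref{pconv} replaces the semicontinuity theorem for integral functionals; the sequence used for (b) is that of \cite[Proposition 2.5]{bgrv}.

\begin{teo}\label{tweak}
Let $F:L^1_+(\O)\to\R$ be $\gamma$-lower semicontinuous, and let $\V\subset L^1_+(\O)$ be nonempty and weakly compact in $L^1(\O)$. Then problem \eqref{pb} has a solution.
\end{teo}

\begin{proof}
Weakly compact sets are weakly sequentially compact (Eberlein--\v Smulian), so some minimizing sequence $V_n$ converges weakly in $L^1(\O)$ to some $V\in\V$. It suffices to show that $V_n$ $\gamma$-converges to $V$.

Property (a) is given by Proposition \ref{pconv}(i), and it implies (b) when $Q_V(u)=+\infty$. If $Q_V(u)<+\infty$, let $u^j=\max\{-j,u\wedge j\}$. Since $u^j$ is bounded,
$$\lim_{n\to\infty}Q_{V_n}(u^j)=Q_V(u^j)\le Q_V(u).$$
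Choose $n_1<n_2<\dots$ such that $Q_{V_n}(u^j)\le Q_V(u)+1/j$ for $n\ge n_j$, and put $u_n=u^j$ for $n_j\le n<n_{j+1}$. Then $u_n\to u$ in $L^2(\O)$ and $\limsup_nQ_{V_n}(u_n)\le Q_V(u)$. Together with (a), this gives (b).
\end{proof}

\section{Existence under unbounded constraints}\label{s4}

Given $\Psi:[0,+\infty]\to[0,+\infty]$, we now take
\be\label{class}
\V=\left\{V\in\PP(\O)\ :\ \int_\O\Psi(V)\,dx\le1\right\}.
\ee
We assume that $\V$ is nonempty, as is implicit in \cite{bgrv}; for nonincreasing $\Psi$ this means $|\O|\,\Psi(+\infty)\le1$. The proof below relies on two textbook facts (see \cite[Chapter 3]{bre}): bounded sequences in $L^\infty(\O)$ have weakly* convergent subsequences, and closed convex subsets of $L^2(\O)$ are weakly closed.

\begin{teo}\label{tmain}
Let $\Psi$ be continuous and nonincreasing on $[0,+\infty]$ and convex on $[0,+\infty)$, and let the class \eqref{class} be nonempty. If $F:\PP(\O)\to\R$ is increasing and $\gamma$-lower semicontinuous, then problem \eqref{pb} has a solution.
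\end{teo}

\begin{proof}
{\it Step 1: the candidate.} Let $V_n\in\V$ be a minimizing sequence. By a diagonal argument we may pass to a subsequence such that, for every $k\in\N$,
$$V_n\wedge k\to W_k\qquad\hbox{weakly* in }L^\infty(\O)\hbox{ as }n\to\infty.$$
Weak* limits preserve inequalities, so $0\le W_k\le W_{k+1}$ a.e. We set $W=\sup_kW_k\in\PP(\O)$.

{\it Step 2: the cost.} By Remark \ref{rtwo}, $V_n\wedge k$ $\gamma$-converges to $W_k$, and $W_k$ $\gamma$-converges to $W$. Since $F(V_n\wedge k)\le F(V_n)$, we get
$$F(W)\le\liminf_{k\to\infty}F(W_k)\le\liminf_{k\to\infty}\,\liminf_{n\to\infty}F(V_n\wedge k)\le\lim_{n\to\infty}F(V_n)=\inf_\V F.$$

{\it Step 3: the constraint.} Since $\Psi(+\infty)$ is finite and $\Psi$ is continuous, $\eps_k=\Psi(k)-\Psi(+\infty)$ tends to zero. By monotonicity, $\Psi(t\wedge k)\le\Psi(t)+\eps_k$ for all $t\in[0,+\infty]$. Hence all the functions $V_n\wedge k$ belong to
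$$C_k=\left\{U\in L^2(\O)\ :\ U\ge0,\ \int_\O\Psi(U)\,dx\le1+\eps_k|\O|\right\}.$$
This set is convex, and it is closed in $L^2(\O)$ by Fatou's lemma. It is therefore weakly closed, and so contains $W_k$. As $W\ge W_k$,
$$\int_\O\Psi(W)\,dx\le\int_\O\Psi(W_k)\,dx\le1+\eps_k|\O|.$$
Letting $k\to\infty$ we find $W\in\V$, and by Step 2 the potential $W$ is a solution.
\end{proof}

\begin{oss}\label{rfull}
Theorem \ref{tmain} contains \cite[Theorem 4.1]{bgrv}. The costs considered there are covered by the comment after Definition \ref{dgamma}. As for the constraint, let $\Psi$ be strictly decreasing with $\Psi^{-1}$ convex. The range of $\Psi$, being the domain of a convex function, is an interval, so the monotone function $\Psi$ is continuous. For $s,t\in(0,+\infty)$ and $\theta\in(0,1)$ the values $\Psi(s),\Psi(t)$ are finite, and
$$\Psi^{-1}\big(\theta\Psi(s)+(1-\theta)\Psi(t)\big)\le\theta s+(1-\theta)t.$$
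Applying the decreasing function $\Psi$ to both sides shows that $\Psi$ is convex on $(0,+\infty)$, hence on $[0,+\infty)$ by continuity.

The variant used in \cite{bmv}, where $s\mapsto\Psi^{-1}(s^p)$ is convex for some $p>1$, is covered as well. In that case the same argument shows that $\Psi^{1/p}$ is continuous and convex, and then so is $\Psi$.
\end{oss}

\begin{exam}
The construction of Step 1 does not in general produce the $\gamma$-limit of $V_n$. Let $\O=(-1,1)$ and $V_n=1+n\chi_{(0,1/n)}$. Then $W_k=1$ for every $k\ge1$, so $W=1$, whereas $\int_\O V_nu^2\,dx\to\int_\O u^2\,dx+u(0)^2$ for $u\in H^1_0(\O)$. The truncation discards the Dirac mass, and the monotonicity of $F$ is what makes this harmless.
\end{exam}

\section{Further remarks}\label{s5}

Steps 1 and 2 do not involve $\Psi$, so the same $W$ satisfies all the constraints of the above type that are satisfied by the sequence $V_n$. This allows us to drop the continuity of $\Psi$ at infinity.

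\begin{prop}\label{pjump}
Let $\Psi$ be nonincreasing on $[0,+\infty]$, continuous and convex on $[0,+\infty)$, and finite on $(0,+\infty)$. Then the conclusion of Theorem \ref{tmain} holds, under the same assumptions on $F$ and $\V$.
\end{prop}

\begin{proof}
Let $V_n$ and $W$ be as in Step 1, so that $F(W)\le\inf_\V F$ by Step 2. With $c=\Psi(+\infty)$, define
$$\Psi_j(t)=c+\big(\Psi(t)-c\big)\,(1-t/j)^+,\qquad t\in[0,+\infty],\quad j\ge1.$$
A product of two nonnegative, nonincreasing convex functions is convex. Hence each $\Psi_j$ satisfies the assumptions of Theorem \ref{tmain}. Moreover $\Psi_j$ increases to $\Psi$ on $[0,+\infty]$, so $\int_\O\Psi_j(V_n)\,dx\le1$. Step 3 gives $\int_\O\Psi_j(W)\,dx\le1$, and $W\in\V$ follows by monotone convergence.
\end{proof}

For instance, if $\Psi=1$ on $[0,+\infty)$ and $\Psi(+\infty)=0$, the constraint reads $|\{V<+\infty\}|\le1$. Replacing $W$ by $0$ where it is finite does not increase the cost, so there is a solution taking only the values $0$ and $+\infty$. This is the counterpart, for costs defined on all potentials, of the existence theorem for optimal shapes of Buttazzo and Dal Maso \cite{bdm}. It does not replace that theorem, in which the cost is given only on quasi-open sets and cannot be evaluated on truncated potentials.

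\end{document}
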